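\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cont}{\mathcal{C}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{On flat non-local almost minimal sets\\ and a short proof of their regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
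We give a short proof of the theorem of Dipierro, Valdinoci and Villa that flat almost minimizers of the $s$-perimeter have a $\cont^{1,\alpha}$ boundary for every $\alpha<s$. The proof also covers the endpoint $\alpha=s$.

The boundary is compared directly with the solution of one linear Dirichlet problem, by means of a barrier that blows up on the unit sphere. No density estimate, Harnack inequality, compactness argument or Liouville theorem is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In this paper we show that the regularity of flat non-local almost minimal sets follows from a sliding argument and from the explicit formulas for the fractional Laplacian in a ball.

Sets that minimize a perimeter under a volume constraint, or in the presence of bulk forces, are almost minimal. One regularity theorem for this class therefore serves many variational problems. For the classical perimeter, such a theorem can be found in~\cite{Tam84}.

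For minimizers of the $s$-perimeter, the implication from flatness to regularity is due to Caffarelli, Roquejoffre and Savin~\cite{CRS10}. Almost minimizers were considered in~\cite{CG10, FFMMM15}. Dipierro, Valdinoci and Villa~\cite{DVV26} identified a gap in the Euler-Lagrange inequality of~\cite{CG10} and gave a new treatment. Theirs is the result that we prove again here.
\medskip

All sets below are measurable. Let $s\in(0,1)$. For disjoint sets $A,B\subseteq\R^n$, a set $E\subseteq\R^n$ and a bounded Lipschitz open set $\Omega$, let
$$ \mathcal{L}(A,B):=\int_A\int_B\frac{dy\,dx}{|x-y|^{n+s}},\qquad
\Per_s(E,\Omega):=\mathcal{L}(E\cap\Omega,E^c)+\mathcal{L}(E\setminus\Omega,\Omega\setminus E).$$

\begin{definition}\label{def:almost}
Let $\Lambda\ge0$. A set $E$ with $\Per_s(E,\Omega)<+\infty$ is $\Lambda$-minimal in $\Omega$ if
$$ \Per_s(E,\Omega)\le\Per_s(F,\Omega)+\Lambda|E\Delta F|\qquad\text{whenever }E\Delta F\subseteq\Omega.$$
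\end{definition}

As in~\cite{DVV26}, $\partial E$ is the set of points $x$ such that $0<|E\cap B_r(x)|<|B_r|$ for all $r>0$. We modify $E$ on a null set so that this is also its topological boundary. We write $x=(x',x_n)$, and $B'_r$ denotes a ball of $\R^{n-1}$.

\subsection{Regularity of flat almost minimal sets}

Our main result is the following.

\begin{theorem}\label{th:main}
Let $n\ge2$, $s\in(0,1)$ and $\Lambda\ge0$. There exist $\epsilon_0,C_0>0$, depending only on $n$, $s$ and $\Lambda$, with the following property. Let $E$ be $\Lambda$-minimal in $B_1$, with
$$\partial E\cap B_1\subseteq\{|x_n|\le\epsilon_0\}.$$

Then, either $\partial E\cap B_{1/2}$ is empty, or
$$\partial E\cap B_{1/2}=\{x\in B_{1/2}:\ x_n=u(x')\},\qquad\text{with }\ \|u\|_{\cont^{1,s}(B'_{1/2})}\le C_0.$$
In particular, $\partial E\cap B_{1/2}$ is a $\cont^{1,\alpha}$-surface for all $\alpha\in(0,s]$.
\end{theorem}

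For $\alpha<s$ this is~\cite[Theorem~1.4]{DVV26}. As far as we know, the endpoint $\alpha=s$ has not been stated before. The elementary case $n=1$ is treated in Remark~\ref{rem:n1}.

The proof occupies Section~\ref{sec:reg} and has three steps:
\begin{enumerate}
\item at a contact point, we bound the non-local mean curvature computed with a truncated kernel (see Theorem~\ref{th:EL});
\item we deduce a comparison principle between a flat set and the supersolutions of a linear Dirichlet problem in $B'_1$, whose exterior datum is the average height of the set (see Proposition~\ref{prop:comparison});
\item we trap $\partial E$ near the solution of this problem, which gives an improvement of flatness (see Theorem~\ref{th:improvement}).
\end{enumerate}

Two points account for the brevity. The first is that we need no modulus of continuity for $\partial E$, which is what the Harnack inequality usually supplies. The linear problem accepts merely bounded exterior data. Moreover, its homogeneous equation has the solution $(1-|x'|^2)^{(s-1)/2}$, which blows up on $\partial B'_1$. Adding an arbitrarily small multiple of this function keeps all contact points away from $\partial B'_1$.

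The second is that we measure flatness by one global inequality with quadratic growth (see Definition~\ref{def:flat}). This condition reproduces itself under rescaling, so the inductive hypothesis involves one plane at one scale.

The only results used without proof are the formulas for the fundamental solution and for the Poisson kernel of the fractional Laplacian. They are stated in Appendix~\ref{sec:linear}.

\begin{rem}
The proof in~\cite{DVV26} follows the plan of~\cite{CRS10}. It goes through density estimates, a reflection across deformed balls, a Harnack inequality and its iteration, compactness of vertical dilations, and a Liouville theorem. The Harnack and compactness scheme is also used in~\cite{Moy23}, for sets of bounded non-local mean curvature in manifolds. The recent papers~\cite{DSVV26} and~\cite{WW26} deal with a weaker notion of almost minimality and with stationary sets, respectively, and both argue by compactness. We make no claim about these other settings.

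Several of our ingredients have precedents. Step~(i) adapts the calibration argument of Cabr\'e~\cite{Cab20} (see also~\cite{CMP15, Pag20}), and a bound on a truncated curvature is obtained by calibration in~\cite[Theorem~3.4]{DSVV26}. The linearization of the kernel in step~(ii) goes back to~\cite{CRS10}. The average height appears in~\cite{CL21, WW26}. Allowing fast growth by controlling the far contribution only up to a constant is in the spirit of~\cite{DSV19}. For classical minimal surfaces, viscosity proofs without compactness are given in~\cite{CC93, Sal24}. The blow-up solution is well known in potential theory (see~\cite{Aba15} and its references), and adding a small multiple of a singular solution is the Phragm\'en--Lindel\"of device. Our contribution is to combine this barrier with the average height in place of the Harnack and compactness steps, together with the one-scale iteration.
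\end{rem}

\subsection{The non-local Massari's Problem}

Theorem~\ref{th:main} applies to sets with prescribed bounded non-local mean curvature. It gives the following form of~\cite[Theorem~1.14]{DVV26}, which is proved in Section~\ref{sec:massari}.

\begin{cor}\label{cor:massari}
Let $H\in L^\infty(B_1)$, and let $E$ have finite $s$-perimeter in $B_1$ and minimize
$$F\longmapsto\Per_s(F,B_1)+\int_{F\cap B_1}H(x)\,dx$$
among the sets that agree with $E$ outside $B_1$.

Then, Theorem~\ref{th:main} holds for $E$ with $\Lambda=\|H\|_{L^\infty(B_1)}$.
\end{cor}

\section{Regularity of flat almost minimal sets and proof of Theorem~\ref{th:main}}\label{sec:reg}

We carry out the three steps in order, and then iterate. A constant is called universal if it depends only on $n$ and $s$. The letter $C$ denotes positive universal constants.

\subsection{Preliminary facts}

Let $E$ be $\Lambda$-minimal in $\Omega$. Then $E$ and $E^c$ are $\Lambda$-minimal in every ball contained in $\Omega$, and $(E-x)/r$ is $(r^s\Lambda)$-minimal in $(\Omega-x)/r$. If $A\subseteq E\cap\Omega$, then $\mathcal{L}(A,E^c)$ is finite, and the competitor $E\setminus A$ gives
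\begin{equation}\label{eq:sub}
\mathcal{L}(A,E^c)\le\mathcal{L}(A,E\setminus A)+\Lambda|A|.
\end{equation}

We will use the elementary bound on the area of an equatorial band: for every unit vector $e$ and all $\kappa,r>0$,
\begin{equation}\label{eq:band}
\mathcal{H}^{n-1}\big(\{z\in\partial B_r:\ |e\cdot z|\le\kappa r^2\}\big)\le C\kappa r^n.
\end{equation}

The linearized operator is
$$ T\phi(x'):=\mathrm{p.v.}\int_{\R^{n-1}}\frac{\phi(x')-\phi(y')}{|x'-y'|^{n+s}}\,dy',$$
which is a positive multiple of $(-\Delta)^{\frac{1+s}2}$ in $\R^{n-1}$. We need two standard facts about it, which we check in Appendix~\ref{sec:linear}.

\begin{lemma}\label{lem:linear}
{\rm(a)} Let $\|w\|_{L^\infty(\R^{n-1})}+\|F\|_{\cont^2(B'_{3/2})}\le1$. Then there exists $h:\R^{n-1}\to\R$ such that
$$ Th=F\ \text{ in }B'_1,\qquad h=w\ \text{ outside }B'_1,\qquad \|h\|_{L^\infty(\R^{n-1})}\le C,$$
and, for every $r<1$, the norm $\|h\|_{\cont^2(B'_r)}$ is bounded in terms of $n$, $s$ and $r$ only.

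{\rm(b)} Let $b(x'):=1+(1-|x'|^2)^{\frac{s-1}2}$ in $B'_1$, and $b:=0$ elsewhere. Then $b\in L^1(\R^{n-1})$ and $Tb\ge c_0$ in $B'_1$, for a universal $c_0\in(0,1)$.
\end{lemma}

\subsection{A truncated Euler-Lagrange inequality}

Given $\lambda>0$, we set
$$ K(z):=|z|^{-n-s},\qquad K_\lambda:=\min\{K,\lambda^{-n-s}\},\qquad H_\lambda:=(\chi_{E^c}-\chi_E)*K_\lambda .$$
Since $K_\lambda$ is integrable, the truncated curvature $H_\lambda$ is continuous in the whole of $\R^n$.

\begin{theorem}\label{th:EL}
Let $E$ be $\Lambda$-minimal in $B_{2\lambda}(x_0)$, with $x_0\in\partial E$. Suppose that, for some $\kappa>0$ and some $p\in\R^n$ with $|p|\ge1$,
$$ p\cdot(y-x_0)\le\kappa|y-x_0|^2\qquad\text{for all }y\in E\cap B_{2\lambda}(x_0).$$

Then, $H_\lambda(x_0)\le\Lambda+C\kappa\lambda^{1-s}$.
\end{theorem}

\begin{proof}
We take $x_0=0$. For $t>0$, let
$$\psi(y):=p\cdot y-2\kappa|y|^2\qquad\text{and}\qquad A:=E\cap B_{2\lambda}\cap\{\psi>-t\}.$$
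We have $|A|>0$, because $0\in\partial E$. Also, $\psi(y)\le-\kappa|y|^2$ in $E\cap B_{2\lambda}$, so $A\subseteq B_{\sqrt{t/\kappa}}$. We take $t$ so small that $A\subseteq B_\lambda$ and $|\nabla\psi|\ge1/2$ in $A$.

The kernel $N:=K-K_\lambda$ is non-negative and vanishes outside $B_\lambda$. Let $N_j:=\min\{N,j\}$, and write $\mathcal{L}_J$ for the interaction with kernel $J$ in place of $K$. If $x\in A$, $y\notin A$ and $|x-y|<\lambda$, then
$$\chi_E(y)-\chi_{E^c}(y)\le\sgn\big(\psi(x)-\psi(y)\big),$$
since $y\in E$ forces $\psi(y)\le-t<\psi(x)$. The right-hand side is antisymmetric in $(x,y)$, so its integral against $N_j(x-y)$ over $A\times A$ vanishes. Hence
$$\mathcal{L}_{N_j}(A,E\setminus A)-\mathcal{L}_{N_j}(A,E^c)\le\int_A\int_{B_\lambda}\sgn\big(\psi(x)-\psi(x+z)\big)N_j(z)\,dz\,dx.$$
Now $\psi(x)-\psi(x+z)=2\kappa|z|^2-\nabla\psi(x)\cdot z$. Thus the contributions of $z$ and $-z$ cancel unless $|\nabla\psi(x)\cdot z|\le2\kappa|z|^2$. By~\eqref{eq:band}, the inner integral is at most $C\kappa\int_0^\lambda r^{-s}\,dr$. Letting $j\to+\infty$, we find
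$$\mathcal{L}_N(A,E\setminus A)\le\mathcal{L}_N(A,E^c)+C\kappa\lambda^{1-s}|A|<+\infty.$$
We add this to~\eqref{eq:sub}, where $\mathcal{L}=\mathcal{L}_N+\mathcal{L}_{K_\lambda}$. The terms with kernel $N$ cancel, and therefore
$$\int_AH_\lambda(x)\,dx\le\mathcal{L}_{K_\lambda}(A,E^c)-\mathcal{L}_{K_\lambda}(A,E\setminus A)\le\big(\Lambda+C\kappa\lambda^{1-s}\big)|A|.$$
The claim follows by dividing by $|A|$ and letting $t\to0$.
\end{proof}

\subsection{Comparison with the linear problem}\label{sec:comparison}

We use the following notion of flatness, which involves all points of $\R^n$.

\begin{definition}\label{def:flat}
Let $\epsilon>0$ and let $\nu$ be a unit vector. A set $E$ is $\epsilon$-flat in direction $\nu$ if
$$ y\cdot\nu\le\epsilon(1+|y|^2)\ \text{ for all }y\in E\qquad\text{and}\qquad y\cdot\nu\ge-\epsilon(1+|y|^2)\ \text{ for all }y\in E^c.$$
\end{definition}

Let $E$ be $\epsilon$-flat in direction $e_n$, and let $\Pi:=\{y_n<0\}$. We record the part of $E$ inside $B_2$ by its normalized average height, and the part outside by a forcing term:
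\begin{align*}
w(y')&:=\frac1\epsilon\int_\R\chi_{B_2}(y)\,(\chi_E-\chi_\Pi)(y)\,dy_n&&\text{for }y'\in\R^{n-1},\\
f(x)&:=\frac1\epsilon\int_{B_2^c}(\chi_E-\chi_\Pi)(y)\,K(x-y)\,dy&&\text{for }x\in B_{3/2}.
\end{align*}
The points of $E\Delta\Pi$ satisfy $|y_n|\le5\epsilon$ inside $B_2$, and $|y_n|\le2\epsilon|y|^2$ outside. Using~\eqref{eq:band}, we obtain
\begin{equation}\label{eq:wf}
|w|\le5\qquad\text{and}\qquad|\nabla f|+|D^2f|\le\frac C\epsilon\int_2^{+\infty}\frac{\epsilon r^n}{r^{n+s+1}}\,dr\le C\quad\text{in }B_{3/2}.
\end{equation}

The next result compares $E$ with a subgraph in the cylinder $Z:=B'_1\times(-1,1)\subseteq B_{3/2}$.

\begin{prop}\label{prop:comparison}
Let $\delta\in(0,1/4]$, $M\ge1$ and $\epsilon\in(0,\delta^2/4]$. Let $E$ be $\Lambda$-minimal in $B_2$ and $\epsilon$-flat in direction $e_n$. Let $\phi\in L^1(\R^{n-1})+L^\infty(\R^{n-1})$ be of class $\cont^2$ in $B'_1$, with
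$$\phi\ge w\ \text{ outside }B'_1,\qquad\phi\ge5\ \text{ in }B'_1\setminus B'_{1-2\delta},\qquad|D^2\phi|\le M\ \text{ in }B'_{1-\delta}.$$

Then, either $y_n\le\epsilon\phi(y')$ for all $y\in\overline E\cap Z$, or there exists $x'\in B'_1$ such that
\begin{equation}\label{eq:alternative}
T\phi(x')\le f(x',0)+\frac{\Lambda}{2\epsilon}+CM\epsilon^{\frac{1-s}2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $t:=\sup_{y\in\overline E\cap Z}\big(y_n-\epsilon\phi(y')\big)$ is positive. By flatness,
$$ Z\cap\{y_n\le-5\epsilon\}\subseteq\overline E\cap Z\subseteq\{y_n\le5\epsilon\}.$$
Hence the supremum can be restricted to the compact set $\overline E\cap\{|y'|\le1-2\delta,\ |y_n|\le5\epsilon\}$, and it is attained at a point $x$ of this set. Necessarily $x\in\partial E$, and
\begin{equation}\label{eq:below}
y_n\le\epsilon\phi(y')+t=x_n+\epsilon\big(\phi(y')-\phi(x')\big)\qquad\text{for all }y\in E\cap Z.
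\end{equation}
Let $\lambda:=\sqrt\epsilon$, so that $B_{2\lambda}(x)\subseteq B'_{1-\delta}\times(-1,1)$. By~\eqref{eq:below}, we can use Theorem~\ref{th:EL} with $p:=(-\epsilon\nabla\phi(x'),1)$ and $\kappa:=M\epsilon$. This gives
\begin{equation}\label{eq:upper}
H_\lambda(x)\le\Lambda+CM\epsilon\lambda^{1-s}.
\end{equation}

To bound $H_\lambda(x)$ from below, we first observe that
\begin{equation}\label{eq:wbelow}
\epsilon w\le\epsilon\phi+t\qquad\text{in }\R^{n-1}.
\end{equation}
Outside $B'_1$, this holds because $t>0$. If $y'\in B'_1$, the slice $\{y_n\in(-1,1):\ (y',y_n)\in E\}$ has length $1+\epsilon w(y')>0$. By~\eqref{eq:below}, it is contained in $(-1,\epsilon\phi(y')+t]$, and~\eqref{eq:wbelow} follows.

Since $K_\lambda$ is even and $K_\lambda(x-y)=K(x-y)$ for $y\notin B_2$, we have
$$\frac12H_\lambda(x)=\int_{\R^n}\big(\chi_{\{y_n<x_n\}}-\chi_E\big)(y)\,K_\lambda(x-y)\,dy=\int_{\R^n}g(y)\,K_\lambda(x-y)\,dy-\epsilon f(x),$$
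where $g:=\chi_{\{y_n<x_n\}}-\chi_\Pi-\chi_{B_2}(\chi_E-\chi_\Pi)$. The function $g$ is bounded by $1$ in absolute value and vanishes for $|y_n|>5\epsilon$. By~\eqref{eq:wbelow}, it satisfies
$$\int_\R g(y',y_n)\,dy_n=x_n-\epsilon w(y')\ge\epsilon\big(\phi(x')-\phi(y')\big).$$
Moreover,
$$|K_\lambda(z)-K_\lambda(z',0)|\le Cz_n^2\max\{|z'|,\lambda\}^{-n-s-2}.$$
Thus, replacing $K_\lambda(x-y)$ with $K_\lambda(x'-y',0)$ changes the integral against $g$ by at most $C\epsilon^3\lambda^{-3-s}=C\epsilon\lambda^{1-s}$. Integrating first in $y_n$, we get
$$\frac{H_\lambda(x)}{2\epsilon}\ge\int_{\R^{n-1}}\big(\phi(x')-\phi(y')\big)K_\lambda(x'-y',0)\,dy'-f(x)-C\lambda^{1-s}.$$
By symmetry and Taylor's formula, the last integral differs from $T\phi(x')$ by at most
$$M\int_{B'_\lambda}|z'|^{2-n-s}\,dz'\le CM\lambda^{1-s}.$$
Finally, $|f(x)-f(x',0)|\le C\epsilon$ by~\eqref{eq:wf}. These estimates and~\eqref{eq:upper} yield~\eqref{eq:alternative}.
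\end{proof}

\subsection{Improvement of flatness}

We now show that flatness improves at the same rate at which $\Lambda$ decreases under dilations.

\begin{theorem}[Improvement of flatness]\label{th:improvement}
There exist universal constants $\rho,c_1,\epsilon_1\in(0,1/2)$ with the following property. Let $\epsilon\in(0,\epsilon_1]$, and let $E$ be $(c_1\epsilon)$-minimal in $B_2$ and $\epsilon$-flat in direction $\nu$, with $0\in\partial E$.

Then, $\rho^{-1}E$ is $(c_1\rho^s\epsilon)$-minimal in $B_2$ and $(\rho^s\epsilon)$-flat in a direction $\widetilde\nu$ with $|\widetilde\nu-\nu|\le C\epsilon$.
\end{theorem}

We will deduce this from the following approximation result.

\begin{lemma}\label{lem:approx}
For every $\eta\in(0,1)$ there exists $\epsilon_\eta\in(0,1/64]$, depending only on $n$, $s$ and $\eta$, with the following property. Let $\epsilon\in(0,\epsilon_\eta]$, and let $E$ be $(c_0\eta\epsilon)$-minimal in $B_2$ and $\epsilon$-flat in direction $e_n$, with $0\in\partial E$.

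Then, there exists a function $h$, with $\|h\|_{\cont^2(B'_{1/2})}\le C$ for a universal $C$, such that
$$ y_n\le\epsilon\big(h(y')+3\eta\big)\ \text{ in }E\cap B_{1/2}\qquad\text{and}\qquad y_n\ge\epsilon\big(h(y')-3\eta\big)\ \text{ in }E^c\cap B_{1/2}.$$
\end{lemma}

\begin{proof}
Let $w$ and $f$ be as in Section~\ref{sec:comparison}, and let $F:=f(\cdot,0)$. The reflected complement $E^*:=\{(y',-y_n):\ y\in E^c\}$ satisfies the same assumptions as $E$, with $-w$ and $-F$ in place of $w$ and $F$.

We first bound $F$. Fix a smooth function $\phi_0$ with $\phi_0(0)=-1$ and $\phi_0=5$ outside $B'_{1/2}$, and apply Proposition~\ref{prop:comparison} to it with $\delta=1/4$. The first alternative fails at $y=0$, so~\eqref{eq:alternative} gives $F\ge-C$ at some point of $B'_1$. The same argument for $E^*$ gives $F\le C$ at some point. By~\eqref{eq:wf}, we conclude that $\|F\|_{\cont^2(B'_{3/2})}\le C$.

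By linearity, Lemma~\ref{lem:linear}(a) provides a solution $h$ of
$$ Th=F\ \text{ in }B'_1,\qquad h=w\ \text{ outside }B'_1,$$
with bounds that do not depend on $E$, $\epsilon$ or $\eta$. Consider
$$\phi:=h+\eta b.$$
Since $|h|\le C$ and $b(x')\to+\infty$ as $|x'|\nearrow1$, this function satisfies the assumptions of Proposition~\ref{prop:comparison}, with $\delta$ and $M$ depending only on $n$, $s$ and $\eta$. Also, $T\phi\ge F+c_0\eta$ in $B'_1$. Therefore~\eqref{eq:alternative} would imply
$$c_0\eta\le\frac{c_0\eta}2+CM\epsilon^{\frac{1-s}2},$$
which is false if $\epsilon_\eta\le\delta^2/4$ is chosen small enough. Hence $y_n\le\epsilon\phi(y')$ in $E\cap Z$.

As $b\le3$ in $B'_{1/2}$, this proves the first inequality. The second follows by using $E^*$ and $-h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:improvement}]
After a rotation, $\nu=e_n$. Let $\rho\in(0,1/2)$ be a number to be chosen, and set $\eta:=\rho^2$, $c_1:=c_0\eta$ and $\epsilon_1:=\epsilon_\eta$. Let $h$ be given by Lemma~\ref{lem:approx}, and let $p:=(-\epsilon\nabla h(0),1)$.

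Since $0\in\partial E$, we have $|h(0)|\le3\eta$. So Taylor's formula gives $p\cdot y\le C\epsilon(\rho^2+|y|^2)$ in $E\cap B_{1/2}$. In $E\setminus B_{1/2}$, flatness gives
$$p\cdot y\le\epsilon(1+|y|^2)+C\epsilon|y|\le C\epsilon|y|^2.$$
The corresponding lower bounds hold in $E^c$. Hence $\widetilde\nu:=p/|p|$ satisfies $|\widetilde\nu-e_n|\le C\epsilon$ and
$$ y\cdot\widetilde\nu\le C_1\epsilon(\rho^2+|y|^2)\ \text{ in }E,\qquad y\cdot\widetilde\nu\ge-C_1\epsilon(\rho^2+|y|^2)\ \text{ in }E^c,$$
where $C_1$ is universal and independent of $\rho$. This says that $\rho^{-1}E$ is $(C_1\rho\epsilon)$-flat in direction $\widetilde\nu$. We fix $\rho$ so that $C_1\rho\le\rho^s$. The almost minimality of $\rho^{-1}E$ follows by scaling.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

We may suppose that there is a point $x_0\in\partial E\cap B_{1/2}$. Each of the two caps $B_1\cap\{\pm y_n>\epsilon_0\}$ is connected and does not meet $\partial E$, so it is contained either in $E$ or in $E^c$.
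\medskip

\noindent\emph{Step 1: the two caps lie on opposite sides of $\partial E$.}
If not, after passing to the complement, we have $E\cap B_1\subseteq\{|y_n|\le\epsilon_0\}$. Let $x$ be a point of $\overline E$ closest to $x_0+e_n/8$. For small $\epsilon_0$, we have $x\in\partial E\cap B_{3/4}$, and $E$ has an exterior tangent ball of radius at least $1/16$ at $x$. We apply Theorem~\ref{th:EL} with $\kappa:=8$ and $\lambda:=\epsilon_0^{1/(n+s)}\le1/8$. It gives
$$\Lambda+C\ge H_\lambda(x)=\int_{\R^n}K_\lambda(z)\,dz-2\int_EK_\lambda(x-y)\,dy\ge|B_1|\lambda^{-s}-C\epsilon_0\lambda^{-n-s}-C.$$
Since $\epsilon_0\lambda^{-n-s}=1$, this is impossible when $\epsilon_0$ is small in terms of $n$, $s$ and $\Lambda$.

Thus, up to exchanging $E$ and $E^c$,
\begin{equation}\label{eq:sides}
y_n\le\epsilon_0\ \text{ in }E\cap B_1\qquad\text{and}\qquad y_n\ge-\epsilon_0\ \text{ in }E^c\cap B_1.
\end{equation}

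\noindent\emph{Step 2: iteration.}
Let $\epsilon\in(0,\epsilon_1]$ be a universal constant, to be chosen below. Fix $r>0$ with $4r\le\epsilon$ and $r^s\Lambda\le c_1\epsilon$, and require $\epsilon_0\le r^2$. Notice that $r\le1/8$.

Let $x\in\partial E\cap B_{3/4}$. The set $E_0:=(E-x)/r$ is $(c_1\epsilon)$-minimal in $B_2$. It is also $\epsilon$-flat in direction $e_n$. Indeed, let $z\in E_0$. If $|z|<1/(4r)$, then $z_n\le2\epsilon_0/r\le\epsilon$ by~\eqref{eq:sides}. Otherwise $z_n\le|z|\le4r|z|^2\le\epsilon|z|^2$. The complement is treated in the same way.

Set $r_k:=\rho^kr$. Repeated use of Theorem~\ref{th:improvement} shows that $(E-x)/r_k$ is $(\rho^{ks}\epsilon)$-flat in a direction $\nu_k$, with $\nu_0=e_n$ and $|\nu_{k+1}-\nu_k|\le C\rho^{ks}\epsilon$. Therefore $\nu_k$ converges to a unit vector $\nu(x)$, and $|\nu_k-\nu(x)|\le C\rho^{ks}\epsilon$. If $y\in\partial E$ and $r_{k+1}<|y-x|\le r_k$, we obtain
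$$|(y-x)\cdot\nu(x)|\le|(y-x)\cdot\nu_k|+C\rho^{ks}\epsilon r_k\le C\rho^{ks}\epsilon r_k\le C\epsilon r^{-s}|y-x|^{1+s}.$$
We choose $\epsilon$ so small that these estimates give
\begin{equation}\label{eq:pointwise}
|\nu(x)-e_n|\le\frac14\qquad\text{and}\qquad|(y-x)\cdot\nu(x)|\le\frac{|y-x|^{1+s}}{4r^s}\quad\text{for all }y\in\partial E\cap\overline{B_r(x)}.
\end{equation}

\noindent\emph{Step 3: the boundary is a $\cont^{1,s}$ graph.}
For all $x,y\in\partial E\cap B_{3/4}$ we have $|y_n-x_n|\le|y-x|/2$. This follows from~\eqref{eq:pointwise} if $|y-x|\le r$, and from $|y_n-x_n|\le2r^2$ otherwise. Moreover, by~\eqref{eq:sides}, every vertical line over $B'_{5/8}$ meets $\partial E\cap B_{3/4}$. Hence the part of $\partial E\cap B_{3/4}$ over $B'_{5/8}$ is the graph of a $1$-Lipschitz function $u$, with $|u|\le\epsilon_0$.

For $x=(x',u(x'))$, let $q(x')\in\R^{n-1}$ be such that $(-q(x'),1)$ is parallel to $\nu(x)$. Then $|q|\le1$, and
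\begin{equation}\label{eq:taylor}
|u(y')-u(x')-q(x')\cdot(y'-x')|\le Cr^{-s}|y'-x'|^{1+s}\qquad\text{for all }x',y'\in B'_{5/8}.
\end{equation}
This comes from~\eqref{eq:pointwise} if $|y'-x'|\le r/2$, and from the Lipschitz bound otherwise. In particular, $q=\nabla u$.

Finally, take $x',y'\in B'_{1/2}$ and a unit vector $e\in\R^{n-1}$, and let $z':=y'+|x'-y'|e/8\in B'_{5/8}$. Using~\eqref{eq:taylor} for the pairs $(x',y')$, $(x',z')$ and $(y',z')$, we find
$$\big|\big(q(x')-q(y')\big)\cdot(z'-y')\big|\le Cr^{-s}|x'-y'|^{1+s}.$$
Since $e$ is arbitrary, $|\nabla u(x')-\nabla u(y')|\le Cr^{-s}|x'-y'|^s$. This completes the proof.\qed

\begin{rem}\label{rem:n1}
When $n=1$, the regularity statement is that $\partial E\cap B_1$ has at most one point. This follows from Theorem~\ref{th:EL}, whose proof is valid in every dimension. Suppose that the extreme points $x_-$ and $x_+$ of $\partial E\cap B_1$ satisfy $\ell:=x_+-x_-\in(0,2\epsilon_0]$. We may assume that $(x_+,1)\subseteq E^c$. Theorem~\ref{th:EL} at $x_+$, with $\lambda:=2\ell$, gives
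$$|E^c\cap(x_--\ell,x_+)|\le C(1+\Lambda)\ell^{1+s}<\frac\ell2$$
for small $\epsilon_0$. In particular, $(-1,x_-)\subseteq E$. The same argument at $x_-$, applied to $E^c$, gives $|E\cap(x_-,x_+)|<\ell/2$. Adding the two bounds, we reach the contradiction $\ell<\ell$.
\end{rem}

\section{The non-local Massari's Problem and proof of Corollary~\ref{cor:massari}}\label{sec:massari}

Let $E$ be as in Corollary~\ref{cor:massari}. If $E\Delta F\subseteq B_1$, minimality gives
$$\Per_s(E,B_1)\le\Per_s(F,B_1)+\int_{E\Delta F}|H(x)|\,dx\le\Per_s(F,B_1)+\|H\|_{L^\infty(B_1)}|E\Delta F|.$$
So $E$ satisfies Definition~\ref{def:almost} with $\Lambda=\|H\|_{L^\infty(B_1)}$, and Theorem~\ref{th:main} applies.\qed

\appendix

\section{Proof of Lemma~\ref{lem:linear}}\label{sec:linear}

Let $\sigma:=(1+s)/2$. We use two classical formulas, which go back to M.~Riesz. See~\cite[Chapter~I]{Lan72}, or~\cite[Sections~2.2 and~2.3]{Buc16} for an account that includes dimension one.

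\begin{itemize}
\item \emph{Fundamental solution.} A suitable multiple $\Gamma$ of $|x'|^{2+s-n}$ satisfies $T(\Gamma*G)=G$ for every $G\in\cont^2_c(\R^{n-1})$.

\item \emph{Poisson kernel.} For a suitable $c>0$, the kernel
$$P(x',y'):=c\left(\frac{1-|x'|^2}{|y'|^2-1}\right)^{\sigma}\frac1{|x'-y'|^{n-1}},\qquad|x'|<1<|y'|,$$
has integral $1$ in $y'$. Let $g$ be measurable, with $|y'|^{-s}g(y')$ bounded outside $B'_1$. Let $Pg$ be equal to $\int_{\{|y'|>1\}}P(\cdot,y')g(y')\,dy'$ in $B'_1$, and to $g$ elsewhere. Then $T(Pg)=0$ in $B'_1$.
\end{itemize}
The second statement is usually given for continuous $g$. It extends to measurable $g$ by approximation and dominated convergence.
\medskip

To prove~(a), fix $\zeta\in\cont^\infty_c(B'_{3/2})$ with $\zeta=1$ in $B'_1$, and set
$$ v:=\Gamma*(\zeta F)\qquad\text{and}\qquad h:=v+P(w-v).$$
Since $\Gamma$ is locally integrable and $2+s-n\le s$, we have $\|v\|_{\cont^2(B'_1)}\le C$ and $|v(y')|\le C(1+|y'|)^s$. Thus $Th=F$ in $B'_1$ and $h=w$ outside. The kernel $P$ has unit mass and is at most $C|y'|^{-n-s}$ for $|y'|\ge2$, so $\|h\|_{L^\infty(\R^{n-1})}\le C$. For $|x'|\le r<1$, the derivatives of $P(x',y')$ in $x'$ up to order two are bounded by $P(0,y')$ times a constant depending only on $n$, $s$ and $r$. This gives the interior estimate.

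To prove~(b), let $\Psi:=(1-|x'|^2)^{\sigma-1}\chi_{B'_1}\in L^1(\R^{n-1})$. It is known that $T\Psi=0$ in $B'_1$, see~\cite[Section~1]{Aba15}, and this can be checked as follows. For $R>1>|x'|$, the Poisson formula for the Laplacian shows that the integral of $|x'-y'|^{1-n}$ over $y'\in\partial B'_R$ is a fixed multiple of $R/(R^2-|x'|^2)$. Hence, for $g_\tau:=\tau^{\sigma-1}\chi_{\{1<|y'|<1+\tau\}}$ and $x'\in B'_1$,
$$Pg_\tau(x')=C(1-|x'|^2)^\sigma\,\tau^{\sigma-1}\int_1^{1+\tau}\frac{R\,dR}{(R^2-1)^\sigma(R^2-|x'|^2)}.$$
As $\tau\to0$, we have $\|g_\tau\|_{L^1}\to0$, and so $Pg_\tau$ converges to a positive multiple of $\Psi$ in $L^1(\R^{n-1})$ and in $\cont^2_{\rm loc}(B'_1)$. Therefore $T\Psi=0$ in $B'_1$. Since $b=\Psi+\chi_{B'_1}$, for every $x'\in B'_1$ we conclude that
$$Tb(x')=\int_{\{|y'|>1\}}\frac{dy'}{|x'-y'|^{n+s}}\ge\int_{\{|z'|>2\}}\frac{dz'}{|z'|^{n+s}}>0,$$
which proves~(b).\qed

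\end{document}
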